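\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\LARGE\textsf{An elementary proof of a local limit theorem for Wiener space valued random variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{.3in}

\begin{abstract}
We give a short proof of the local limit theorem of Lanconelli and Stan on an abstract Wiener space, under the original assumptions and with the original rate $\frac{1}{\sqrt n}$. The argument uses neither Wick products nor hypercontractivity. We first estimate the effect of a single summand by means of an ordinary Fourier series. We then obtain the theorem by exchanging the summands one at a time. We conclude with a dimension independent Berry-Esseen bound which has a smaller constant than the original one and holds for every $n$.
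\end{abstract}

\section{Introduction}

The central limit theorem describes the weak limit of the normalized sums $S_n:=\frac{X_1+\cdots+X_n}{\sqrt n}$ of independent and identically distributed random variables. A local limit theorem asks for the convergence of their densities. On the real line, convergence in $\mathcal L^1$ is due to Prokhorov (1952) and convergence in relative entropy to Barron (1986). Prokhorov's theorem can fail in a Hilbert space, as Bloznelis (2002) showed, while Davydov (1992) proved convergence in variation for certain real functionals of Banach space valued sums.

Lanconelli and Stan (2016) obtained an infinite dimensional theorem by taking densities with respect to the Gaussian measure of an abstract Wiener space. Their proof has three ingredients. The first is a representation of the density of $S_n$ as a Wick power. The second is a Young-type inequality for Wick products (Lanconelli and Stan (2010), Da Pelo, et al.\ (2011)), which is applied twice to a telescoping sum. The third is the hypercontractivity theorem of Nelson (1973), which reduces a density in $\mathcal L^p$ to one in $\mathcal L^2$. The later variants in Lanconelli (2015, 2016) are also based on Wick calculus.

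The purpose of this note is to prove the theorem without these three ingredients. We keep a telescoping sum, but we form it with random variables, as in Lindeberg (1922). Each term is then bounded by conditioning, and no formula for the density of $S_n$ is needed. This step is classical: see Rachev and Yukich (1989) for related total variation estimates in Banach spaces, and Zhai (2016) for a similar use of an accumulating Gaussian component.

In place of hypercontractivity we use the trivial inequality $|c|^q\le |c|^2$ for $|c|\le1$ and $q\ge2$. We apply it to the Fourier coefficients in $\theta$ of the Ornstein-Uhlenbeck operator with parameter $\frac12\sin\theta$, acting on a bounded function. This parametrization is borrowed from the proof of Pisier's inequality in Iyer, et al.\ (2020), which follows Bourgain and Milman (1987). The underlying principle, that a symmetric Markov semigroup inherits smoothness on $\mathcal L^q$ from $\mathcal L^2$, goes back to Stein (1970), who used complex interpolation. No result of these works is needed below.

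Section 2 fixes the notation. Section 3 contains the estimate for one summand, the proof of the theorem (Theorem \ref{main}) and the finite dimensional bound.

\section{Framework}

Everything in this section is standard; see Bogachev (1998) or Janson (1997).

Let $(H,W,\mu)$ be an abstract Wiener space, so that $\mu$ is a centered Gaussian measure on the separable Banach space $W$. If $Z_1,\dots,Z_n$ are independent with law $\mu$, then $\frac{Z_1+\cdots+Z_n}{\sqrt n}$ has law $\mu$. Densities are always taken with respect to $\mu$. We write $\Vert\cdot\Vert_p$ for the norm of $\mathcal L^p=\mathcal L^p(W,\mu)$ and $q$ for the exponent conjugate to $p$.

For $|\lambda|\le1$ the Ornstein-Uhlenbeck operator is given by Mehler's formula
\[
(\Gamma(\lambda)\varphi)(w)=\int_W\varphi\big(\lambda w+\sqrt{1-\lambda^2}\,\tilde w\big)\,d\mu(\tilde w).
\]
It is a contraction of each $\mathcal L^p$, $1\le p\le\infty$, it fixes the constants, and it is symmetric:
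\begin{equation}\label{symmetry}
\int_Wf\,\Gamma(\lambda)\varphi\,d\mu=\int_W\varphi\,\Gamma(\lambda)f\,d\mu,\qquad f\in\mathcal L^p,\ \varphi\in\mathcal L^q.
\end{equation}
Suppose that $Y$ has density $f$ and that $Z$ is independent of $Y$ with law $\mu$. For bounded $\varphi$, the left side of (\ref{symmetry}) is $E[\varphi(\lambda Y+\sqrt{1-\lambda^2}Z)]$. Thus (\ref{symmetry}) says that
\begin{equation}\label{law}
\lambda Y+\sqrt{1-\lambda^2}\,Z\quad\mbox{has density}\quad\Gamma(\lambda)f.
\end{equation}

The space $\mathcal L^2$ is the orthogonal sum of the Wiener chaoses $\mathcal H_m$, $m\ge0$, where $\mathcal H_0$ consists of the constants. If $J_m$ denotes the projection onto $\mathcal H_m$, then
\begin{equation}\label{chaos}
\Gamma(\lambda)\varphi=\sum_{m\ge0}\lambda^mJ_m\varphi,\qquad\varphi\in\mathcal L^2.
\end{equation}
For $p>1$, we call $f\in\mathcal L^p$ \emph{orthogonal to the $m$-th chaos} if $\int_Wf\psi\,d\mu=0$ for all $\psi\in\mathcal H_m\cap\mathcal L^q$. Lanconelli and Stan write this condition as $J_mf=0$, with $J_m$ extended continuously to $\mathcal L^p$. Their formulation implies ours, as one sees by approximating $f$ with bounded functions.

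\section{Main result}

We start with the estimate for one summand. Let $f$ be a probability density orthogonal to the first and second chaoses. If $f\in\mathcal L^2$, the expansion of $f-1$ begins with the third chaos, and (\ref{chaos}) gives at once
\begin{equation}\label{L2}
\Vert\Gamma(\lambda)f-1\Vert_1\le\Vert\Gamma(\lambda)(f-1)\Vert_2\le\lambda^3\Vert f-1\Vert_2,\qquad 0\le\lambda\le1.
\end{equation}
The same decay holds for every $p>1$.

\begin{proposition}\label{onestep}
For each $p>1$ there is a constant $C_p$, depending only on $p$, such that every probability density $f\in\mathcal L^p$ orthogonal to the first and second chaoses satisfies
\[
\Vert\Gamma(\lambda)f-1\Vert_1\le C_p\,\lambda^3\,\Vert f-1\Vert_p,\qquad 0\le\lambda\le1.
\]
\end{proposition}

\begin{proof}
By (\ref{L2}) we may assume $p<2$, so that $2<q<\infty$. Fix a measurable $\varphi:W\to[-1,1]$. Consider the smooth, $2\pi$-periodic, $\mathcal L^2$-valued function
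\begin{equation}\label{Phi}
\Phi(\theta):=\Gamma\Big(\frac{\sin\theta}{2}\Big)\varphi=\sum_{m\ge0}2^{-m}(\sin\theta)^mJ_m\varphi
\end{equation}
and its Fourier coefficients $c_k:=\frac1{2\pi}\int_0^{2\pi}\Phi(\theta)e^{-ik\theta}d\theta$, which are complex functions on $W$.

Since $|\Phi(\theta)|\le1$, we have $|c_k|\le1$ almost everywhere. The $k$-th Fourier coefficient of $(\sin\theta)^m$ vanishes for $m<|k|$ and always has modulus at most one. Hence, by the orthogonality of the chaoses,
\[
\int_W|c_k|^qd\mu\le\int_W|c_k|^2d\mu\le\sum_{m\ge|k|}4^{-m}\Vert J_m\varphi\Vert_2^2\le4^{-|k|}.
\]
The series $\Phi(\theta)=\sum_{k\in\mathbb Z}c_ke^{ik\theta}$ and all its termwise derivatives therefore converge uniformly in $\mathcal L^q$. So $\Phi$ is also smooth as an $\mathcal L^q$-valued function, with
\[
\Vert\Phi'''(\theta)\Vert_q\le M_p:=\sum_{k\in\mathbb Z}|k|^34^{-|k|/q}<\infty.
\]

By (\ref{Phi}), the elements $\Phi(0),\Phi'(0),\Phi''(0)$ of $\mathcal L^q$ equal $J_0\varphi,\frac12J_1\varphi,\frac12J_2\varphi$. All three integrate to zero against $f-1$. Taylor's formula and H\"older's inequality thus give
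\[
\Big|\int_W(f-1)\,\Phi(\theta)\,d\mu\Big|\le\frac{M_p}{6}\,|\theta|^3\,\Vert f-1\Vert_p.
\]
For $\lambda\le\frac12$ take $\theta=\arcsin(2\lambda)\le\pi\lambda$. By (\ref{symmetry}) the integral equals $\int_W\varphi\,(\Gamma(\lambda)f-1)\,d\mu$, and the supremum over $\varphi$ gives the claim with constant $\pi^3M_p/6$. For $\lambda>\frac12$ the constant $8$ suffices, because $\Gamma(\lambda)$ is a contraction.
\end{proof}

We can now prove Theorem 3.3 of Lanconelli and Stan (2016).

\begin{theorem}\label{main}
Let $p>1$ and $0<\alpha<1$. Let $\{X_n\}_{n\ge1}$ be independent $W$-valued random variables with common density $\Gamma(\sqrt\alpha)f$, where $f\in\mathcal L^p$ is non negative. Assume that this density is orthogonal to the first and second chaoses. Then, for every $n\ge1$, the sum $S_n=\frac{X_1+\cdots+X_n}{\sqrt n}$ has a density $g_n$, and
\[
\Vert g_n-1\Vert_1\le\frac{C_p}{\sqrt n}\Big(\frac{\alpha}{1-\alpha}\Big)^{\frac32}\Vert f-1\Vert_p.
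\]
\end{theorem}

\begin{remark}\label{hypotheses}
Proposition \ref{onestep} applies to $f$. Indeed, for $\psi\in\mathcal H_m\cap\mathcal L^q$, formulas (\ref{symmetry}) and (\ref{chaos}) give
\[
\int_W\psi\,\Gamma(\sqrt\alpha)f\,d\mu=\alpha^{m/2}\int_W\psi f\,d\mu.
\]
The case $m=0$ shows that $f$ is a probability density, and the cases $m=1,2$ give the orthogonality.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The law of $(X_1,\dots,X_n)$ is absolutely continuous with respect to $\mu^{\otimes n}$, and the normalized sum maps $\mu^{\otimes n}$ to $\mu$. Hence $g_n$ exists.

Let $Y_1,\dots,Y_n,Z$ be independent, where each $Y_j$ has density $f$ and $Z$ has law $\mu$. Put $N:=n/\alpha$ and
\[
V_j:=\frac{Y_1+\cdots+Y_j+\sqrt{N-j}\,Z}{\sqrt N},\qquad j=0,\dots,n.
\]
Then $V_0=Z$. By (\ref{law}) each $X_j$ is distributed as $\sqrt\alpha\,Y_j+\sqrt{1-\alpha}\,Z$. Adding $n$ independent copies and merging their Gaussian parts shows that $S_n$ is distributed as $V_n$.

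Passing from $V_{j-1}$ to $V_j$ replaces $\sqrt{N-j+1}\,Z$ with $Y_j+\sqrt{N-j}\,Z$ in the numerator. After multiplication by $\lambda_j:=(N-j+1)^{-1/2}<1$, these two variables have densities $1$ and $\Gamma(\lambda_j)f$, again by (\ref{law}). Both are independent of $Y_1,\dots,Y_{j-1}$. Conditioning on the latter, we get for every measurable $\varphi:W\to[-1,1]$
\[
\big|E[\varphi(V_j)]-E[\varphi(V_{j-1})]\big|\le\Vert\Gamma(\lambda_j)f-1\Vert_1.
\]
Sum over $j$, take the supremum over $\varphi$ and apply Proposition \ref{onestep}:
\begin{equation}\label{sum}
\Vert g_n-1\Vert_1\le\sum_{j=1}^n\Vert\Gamma(\lambda_j)f-1\Vert_1\le C_p\Vert f-1\Vert_p\sum_{j=1}^n\lambda_j^3.
\end{equation}
Since $\lambda_j^2\le\frac1{N-n}=\frac{\alpha}{(1-\alpha)n}$, the theorem follows.
\end{proof}

\begin{remark}
The explicit estimate with which the original proof ends also follows from (\ref{sum}). Suppose that $h:=\Gamma(1/\sqrt\gamma)f\in\mathcal L^2$ for some $\gamma\ge1$, and let $n\ge\frac{\alpha\gamma}{1-\alpha}$. Then $\lambda_j\sqrt\gamma\le1$ and $\Gamma(\lambda_j)f=\Gamma(\lambda_j\sqrt\gamma)h$. Applying (\ref{L2}) to $h$ in the middle term of (\ref{sum}) gives
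\[
\Vert g_n-1\Vert_1\le\frac1{\sqrt n}\Big(\frac{\alpha\gamma}{1-\alpha}\Big)^{\frac32}\big(\Vert h\Vert_2^2-1\big)^{\frac12}.
\]
Lanconelli and Stan invoke Nelson's theorem to produce such a $\gamma$. Proposition \ref{onestep} makes this step unnecessary for Theorem \ref{main}, although its constant grows faster than Nelson's as $p\to1$.
\end{remark}

\subsection{The finite dimensional case: a sharper Berry-Esseen bound}

Let $W=H=\mathbb R^d$ with the standard Gaussian measure $\mu$. The first chaos is spanned by the functions $x_i$ and the second by the functions $x_ix_j-\delta_{ij}$. The orthogonality assumption therefore means that $X_1$ has mean zero and identity covariance matrix. If $\nu_n$ is the law of $S_n$, its total variation distance from $\mu$ is $d_{TV}(\nu_n,\mu)=\frac12\Vert g_n-1\Vert_1$.

\begin{corollary}
Let $\{X_n\}_{n\ge1}$ be independent random vectors in $\mathbb R^d$ with mean zero, identity covariance matrix and common density $\Gamma(\sqrt\alpha)f$, where $0<\alpha<1$ and $f\in\mathcal L^2$ is non negative. Then, for every $n\ge1$,
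\begin{align*}
d_{TV}(\nu_n,\mu)&\le\sqrt{\frac\alpha n}\,\Big(\frac1{\sqrt{1-\alpha}}-1\Big)\big(\Vert f\Vert_2^2-1\big)^{\frac12}\\
&\le\frac1{2\sqrt n}\Big(\frac\alpha{1-\alpha}\Big)^{\frac32}\big(\Vert f\Vert_2^2-1\big)^{\frac12}.
\end{align*}
\end{corollary}

\begin{proof}
By (\ref{L2}) we may take $C_2=1$ in (\ref{sum}), and $\Vert f-1\Vert_2^2=\Vert f\Vert_2^2-1$. Moreover,
\begin{equation}\label{integral}
\sum_{j=1}^n\lambda_j^3\le\int_{N-n}^Nx^{-3/2}dx=\frac2{\sqrt{N-n}}-\frac2{\sqrt N}.
\end{equation}
Substituting $N=n/\alpha$ gives the first inequality. The second holds because the integral is at most $n(N-n)^{-3/2}$.
\end{proof}

The second bound is the one obtained by Lanconelli and Stan (2016) for $n\ge\frac\alpha{1-\alpha}$. The first improves its growth as $\alpha\to1$ from $(1-\alpha)^{-3/2}$ to $(1-\alpha)^{-1/2}$. The same gain holds on any abstract Wiener space. Taking $N=n+b_n$ with $b_n>0$ in (\ref{sum}) and (\ref{integral}), we see that the density of
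\[
\frac{Y_1+\cdots+Y_n+\sqrt{b_n}\,Z}{\sqrt{n+b_n}}
\]
tends to $1$ in $\mathcal L^1$ whenever $b_n\to\infty$. The corresponding theorem in Lanconelli (2015) requires $b_n/n^{2/3}\to\infty$.

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

Barron, A.R. (1986). Entropy and the central limit theorem. \emph{Ann. Probab.}, 14, 336-342.

Bloznelis, M. (2002). A note on the multivariate local limit theorem. \emph{Statist. Probab. Lett.}, 59, 227-233.

Bogachev, V.I. (1998). \emph{Gaussian Measures}. American Mathematical Society, Providence.

Bourgain, J. and Milman, V.D. (1987). New volume ratio properties for convex symmetric bodies in $\mathbb R^n$. \emph{Invent. Math.}, 88, 319-340.

Da Pelo, P., Lanconelli, A. and Stan, A.I. (2011). A H\"older-Young-Lieb inequality for norms of Gaussian Wick products. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 14, 375-407.

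Davydov, Y. (1992). A variant of an infinite-dimensional local limit theorem. \emph{J. Soviet Math.}, 61, 1853-1856.

Iyer, S., Rao, A., Reis, V., Rothvoss, T. and Yehudayoff, A. (2020). An elementary exposition of Pisier's inequality. arXiv:2009.10754.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press, Cambridge.

Lanconelli, A. (2015). A unified approach to local limit theorems in Gaussian spaces and the law of small numbers. arXiv:1504.05072.

Lanconelli, A. (2016). Prohorov-type local limit theorems on abstract Wiener spaces. arXiv:1607.04530.

Lanconelli, A. and Stan, A.I. (2010). Some norm inequalities for Gaussian Wick products. \emph{Stoch. Anal. Appl.}, 28, 523-539.

Lanconelli, A. and Stan, A.I. (2016). A note on a local limit theorem for Wiener space valued random variables. \emph{Bernoulli}, 22, 2101-2112. arXiv:1503.06576.

Lindeberg, J.W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.}, 15, 211-225.

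Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.}, 12, 211-227.

Prokhorov, Y.V. (1952). On a local limit theorem for densities. \emph{Doklady Akad. Nauk SSSR}, 83, 797-800.

Rachev, S.T. and Yukich, J.E. (1989). Rates for the CLT via new ideal metrics. \emph{Ann. Probab.}, 17, 775-788.

Stein, E.M. (1970). \emph{Topics in Harmonic Analysis Related to the Littlewood-Paley Theory}. Princeton University Press, Princeton.

Zhai, A. (2016). A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. arXiv:1602.05565.

\endgroup

\end{document}
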